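\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,xspace}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lto}{\stackrel{\mathcal L}{\longrightarrow}}
\newcommand{\quickval}{{\tt QuickVal}\xspace}
\newcommand{\quickselect}{{\tt QuickSelect}\xspace}
\newcommand{\quicksort}{{\tt QuickSort}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Criteria for convergence of the QuickVal residual]
{Necessary and Sufficient Conditions for Convergence of the {\tt QuickVal} Residual}
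\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\sc Abstract}\end{center}

\begin{small}
\quickval is the variant of Hoare's algorithm \quickselect that looks for a population quantile $\alpha$ among $n$ random keys. Let $S_n$ be the total cost of its comparisons, and let $\rho_n=S_n/n-S$ be the residual in the law of large numbers for this cost. Fill and Matterer showed that $\sqrt n\,\rho_n$ converges in law to a scale mixture of centered Gaussians when the cost function is $\epsilon$-tame with $\epsilon<1/2$. Ischebeck and Neininger obtained convergence as a process in $\alpha$ when $\epsilon<1/4$.

We determine exactly which cost functions obey the first theorem. For an arbitrary measurable cost, $\sqrt n\,\rho_n$ converges if and only if three explicit integrals are finite, and otherwise it is not tight. We also extend the second theorem. For $\epsilon$-tame costs with $\epsilon<1/2$, the process converges if and only if the cost of comparing two independent keys has tail $o(x^{-4})$. Without any tameness, a finite moment of order greater than $4$ suffices, and order $4$ does not. Finally, for the extremal tame cost $|u-v|^{-\epsilon}$ with $1/2\le\epsilon<1$, we find the scale of the residual and its normal or stable limit law.
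\end{small}

\section{Introduction}\label{S:intro}

Hoare's algorithm \quickselect \cite{Ho} finds the key of a prescribed rank among $n$ distinct keys. It compares one key, the pivot, with all the others, and then either stops or continues on the side of the pivot where the target lies. The algorithm \quickval \cite{VCFF,FN} partitions in the same way, but aims at a fixed population quantile $\alpha\in[0,1]$ and continues until no key is left. If the keys form an infinite independent and identically distributed (iid) sequence and the pivot is always the earliest available key, then the runs for all $n$ and $\alpha$ live on one probability space.

The classical analysis charges one unit per comparison; see, for example, Gr\"ubel and R\"osler \cite{GR}. For keys that are strings it is more realistic to count the symbols inspected \cite{VCFF}, and then a single comparison can be arbitrarily expensive. Both models are described by a cost function $\beta(u,v)$ of the uniformly distributed \emph{seeds} of two keys. Limit theorems have so far been obtained chiefly for \emph{$\epsilon$-tame} costs, meaning that $\beta(u,v)\le c|u-v|^{-\epsilon}$. For such costs Fill and Nakama \cite{FN} proved laws of large numbers $S_n/n\to S$ for the total cost $S_n$, with a random limit $S$. Our subject is the residual
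\[
\rho_n:=\frac{S_n}{n}-S,
\]
whose analogue for \quicksort was treated by Neininger \cite{Ne}.

Two theorems on $\rho_n$ are the starting point. Fill and Matterer \cite[Theorem~5.1]{FM} proved that, for $\epsilon$-tame costs with $\epsilon<1/2$,
\begin{equation}\label{eq:CLT}
\sqrt n\,\rho_n\Lto\sigma_\infty Z,
\end{equation}
where $Z$ is standard normal and independent of a random scale $\sigma_\infty$. Ischebeck and Neininger \cite[Section~1.1.3]{IN} proved that $\sqrt n\,\rho_n$, as a function of $\alpha$, converges in the Skorokhod space $D[0,1]$ to a mixture of Gaussian processes. They use a weaker form of tameness (Definition~\ref{d:tame}) and require $\epsilon<1/4$. We are not aware of a necessary condition for either conclusion in the literature.

The paper is arranged as follows. Section~\ref{S:setup} fixes the notation. Section~\ref{S:mixing} defines $\sigma_\infty\in[0,\infty]$ for every cost function and gives a deterministic test for its finiteness. Section~\ref{S:conv} contains the main result, Theorem~\ref{t:main}: the convergence \eqref{eq:CLT} holds \emph{if and only if} $\beta$ passes this test. Section~\ref{S:process} gives a necessary and sufficient condition for convergence in $D[0,1]$ (Theorem~\ref{t:process}), within a class of costs that includes all those of \cite[Theorem~5.1]{FM} and \cite{IN}. Section~\ref{S:heavy} finds the limit law in the basic family of examples where \eqref{eq:CLT} fails.

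\begin{remark}
The gain is visible for symbol comparisons. Remark~\ref{r:source} describes a source in which a key opens with at least $k$ zeros with probability $(k+1)^{-\nu}$. The theorem of \cite{IN} applies to it only for $\nu>4$. We show that the process converges exactly when $\nu>2$.
\end{remark}

\begin{remark}
We borrow two devices. The coupling in Lemma~\ref{l:coupling} is a one-path version of the perturbation of the data in \cite[Section~2.2]{IN}. Approximation by the first $K$ levels of the search tree, used in Section~\ref{S:process}, is the method of both \cite{FM} and \cite{IN}.
\end{remark}

As an illustration, take $\beta(u,v)=|u-v|^{-\epsilon}$. The limit $S$ is finite exactly when $\epsilon<1$, and the following table covers that whole range. The first line is due to \cite{IN}, the fixed-$\alpha$ statement in the second line is due to \cite{FM}, and the rest is proved here.
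\begin{center}
\begin{tabular}{llll}
range & scale of $S_n-nS$ & limit for fixed $\alpha$ & $\sqrt n\,\rho_n$ in $D[0,1]$\\ \hline
$0\le\epsilon<1/4$ & $\sqrt n$ & mixed normal & converges\\
$1/4\le\epsilon<1/2$ & $\sqrt n$ & mixed normal & not tight\\
$\epsilon=1/2$ & $\sqrt n\,\log n$ & normal & not tight\\
$1/2<\epsilon<1$ & $(n\log n)^\epsilon$ & $(1/\epsilon)$-stable & not tight
\end{tabular}
\end{center}
The threshold $1/4$ has a simple cause. The two closest of $n$ seeds are at a distance of order $n^{-2}$, and for some $\alpha$ the algorithm compares them, at a cost of order $n^{2\epsilon}$.

\section{Set-up}\label{S:setup}

\subsection{Seeds and cost functions}

The seeds $U_1,U_2,\dots$ are iid uniform on $(0,1)$, and $\Fc_i:=\sigma(U_1,\dots,U_i)$. Keys from a probabilistic source are obtained from the seeds by the quantile transform \cite[Section~2.1]{FM}. A \emph{cost function} is any Borel function $\beta:(0,1)^2\to[0,\infty)$. The value $\beta(u,v)$ is the cost of comparing the seed $u$ with the pivot $v$. Symmetry is not assumed, and the values on the diagonal play no role.

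\begin{definition}\label{d:tame}
A cost function is \emph{$\epsilon$-tame} if $\beta(u,v)\le c|u-v|^{-\epsilon}$ for some $c$ and all $u\ne v$. It is \emph{weakly $\epsilon$-tame} if $\sup_v\Prob(\beta(U_1,v)>x)=O(x^{-1/\epsilon})$ as $x\to\infty$.
\end{definition}

The first notion is that of \cite{FN,FM}. It implies the second, which is that of \cite{IN}. We write $|J|$ for Lebesgue measure, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(0,1)$. Integrals without limits are over $(0,1)$. The abbreviation ``whp'' means ``with probability tending to $1$ as $n\to\infty$''.

\subsection{The tree of seeds and the path of {\tt QuickVal}}

Nodes of the infinite binary tree are finite binary strings $\theta$, and $|\theta|$ is the level of $\theta$. The root carries the interval $(0,1)$. If $\theta$ carries $J_\theta=(L_\theta,R_\theta)$, set
\[
\tau_\theta:=\min\{i:U_i\in J_\theta\},\quad P_\theta:=U_{\tau_\theta},\quad
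J_{\theta0}:=(L_\theta,P_\theta),\quad J_{\theta1}:=(P_\theta,R_\theta).
\]
The nodes with $\tau_\theta\le n$ form the binary search tree of the first $n$ seeds. Given $J_\theta$, the pivot $P_\theta$ is uniform on $J_\theta$. Define
\[
g_\theta(u):=\one(u\in J_\theta)\beta(u,P_\theta),\qquad
I_{p,\theta}:=\int g_\theta^p,\qquad
S_{n,\theta}:=\sum_{\tau_\theta<i\le n}g_\theta(U_i),
\]
and $I_\theta:=I_{1,\theta}$. For $\alpha\in[0,1]$, let $\theta_k=\theta_k(\alpha)$ be the node at level $k$ with $L_\theta\le\alpha<R_\theta$, or with $R_\theta=1$ if $\alpha=1$. The cost of \quickval and its limit are
\[
S_n=S_n(\alpha):=\sum_{k\ge0}S_{n,\theta_k},\qquad
S=S(\alpha):=\sum_{k\ge0}I_{\theta_k}\in[0,\infty].
\]

Outside Section~\ref{S:process}, $\alpha$ is fixed. We then write $J_k=(L_k,R_k)$ for the interval of $\theta_k$, and $\tau_{k+1},P_{k+1},g_{k+1}$ for $\tau_{\theta_k},P_{\theta_k},g_{\theta_k}$. Thus the $k$th pivot $P_k$ splits $J_{k-1}$. Let $\Pc:=\sigma(P_1,P_2,\dots)$, and define the \emph{cost profile}
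\[
f:=\sum_{k\ge1}g_k .
\]
It is $\Pc$-measurable and $S=\int f$. Since $|J_k|\to0$ almost surely, $f(u)$ is finite for $u\ne\alpha$.

It is also useful to index by time. With $\tau_0:=0$, put
\[
J^{(i)}:=J_k\ \text{ for }\tau_k\le i<\tau_{k+1},\qquad
f_i:=\sum_{k:\,\tau_k\le i}g_k,\qquad
\chi_i:=\one(U_i\in J^{(i-1)}).
\]
Then $\chi_i$ indicates that $U_i$ is one of the pivots $P_k$, and
\begin{equation}\label{eq:Sn}
S_n=\sum_{i=1}^n f_{i-1}(U_i),\qquad f=f_i\ \text{ outside }J^{(i)}.
\end{equation}

Let $\kappa:=2$ if $0<\alpha<1$, and $\kappa:=1$ if $\alpha\in\{0,1\}$. The following facts are standard.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(i)] Let $\ell_k:=\max_{|\theta|=k}|J_\theta|$. Then $\E\ell_k^2\le(2/3)^k$, and almost surely $\ell_k\le0.9^k$ for all large $k$.
\item[(ii)] $\E\chi_i\le2/i$.
\item[(iii)] On a side of $\alpha$ of length $\xi_0>0$, the successive pivots are at distances $\xi_j=\xi_0W_1\cdots W_j$ from $\alpha$, where the $W_j$ are iid uniform on $(0,1)$. The points $\xi_j$, $j\ge1$, have mean measure $ds/s$ on $(0,\xi_0)$. Almost surely,
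\[
\Gamma(r):=\#\{k:|P_k-\alpha|>r\}\sim\kappa\log(1/r)\qquad(r\downarrow0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $\E\sum_{|\theta|=k}|J_\theta|^2=(2/3)^k$, Markov's inequality, and the Borel--Cantelli lemma. For (ii), $\E\chi_i=\int(1-|u-\alpha|)^{i-1}du$. For (iii), a seed is a pivot exactly when it is closer to $\alpha$ than all earlier seeds on its side. Hence the numbers $\log(\xi_0/\xi_j)$ form a Poisson process of rate $1$.
\end{proof}

\section{An integral test for the mixing distribution}\label{S:mixing}

For every cost function define
\[
\sigma_\infty^2:=\frac12\iint\bigl(f(u)-f(v)\bigr)^2\,du\,dv\in[0,\infty].
\]
This is finite if and only if $\|f\|<\infty$. In that case it equals $\|f\|^2-S^2$, which is the mixing variance of \cite{FM}.

Let $H(u,v)$ be the smallest closed interval containing $u$, $v$, and $\alpha$, and let $d(u,v)$ be its length. Define the truncated cost
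\[
\bar\beta(u,v):=\beta(u,v)\,\one\left(\Bigl|\int_\alpha^u\beta^2(w,v)\,dw\Bigr|\le1\right).
\]
The next theorem is an analogue of Kolmogorov's three-series theorem.

\begin{theorem}\label{t:test}
We have $\sigma_\infty<\infty$ almost surely if and only if
\begin{gather}
\int\beta^2(u,v)\,du<\infty\quad\text{for almost every }v,\tag{T1}\label{T1}\\
\iint\frac{\bar\beta^2(u,v)}{d(u,v)}\,du\,dv<\infty,\tag{T2}\label{T2}\\
\int\left(\int\frac{\bar\beta(u,v)}{d(u,v)}\,dv\right)^2du<\infty.\tag{T3}\label{T3}
\end{gather}
\end{theorem}

The proof rests on a subadditivity property of the profile. The increment $e_i:=f_i-f_{i-1}$ is given by
\begin{equation}\label{eq:ei}
e_i(u)=\beta(u,U_i)\,\one\bigl(U_j\notin H(u,U_i)\text{ for all }j<i\bigr).
\end{equation}
Let $T$ be a stopping time. On $\{T<\infty\}$, let $f^{[T]}$ be the profile built afresh from $U_{T+1},U_{T+2},\dots$. Dropping the constraints with $j\le T$ in \eqref{eq:ei} gives
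\begin{equation}\label{eq:sub}
f-f_T\le f^{[T]}.
\end{equation}
Given $\Fc_T$, the profile $f^{[T]}$ has the law of $f$.

\begin{lemma}\label{l:moments}
For any cost function, put
\[
m(u):=\int\frac{\beta(u,v)}{d(u,v)}\,dv,\qquad Q:=\iint\frac{\beta^2(u,v)}{d(u,v)}\,du\,dv.
\]
Then $\E f(u)=m(u)$ for $u\ne\alpha$, and
\[
\E\sum_k\|g_k\|^2=Q,\qquad \E\sum_{k<l}\langle g_k,g_l\rangle\le\|m\|^2 .
\]
Consequently $\max(Q,\|m\|^2)\le\E\|f\|^2\le Q+2\|m\|^2$.
\end{lemma}

The kernel $1/d$ is familiar from the average-case analysis of \quickval \cite{VCFF,FN}.

\begin{proof}
By \eqref{eq:ei}, $\E e_i(u)=\int\beta(u,v)(1-d(u,v))^{i-1}dv$. Summing over $i$ gives $m(u)$, and the same calculation for $\beta^2$ gives $Q$. By \eqref{eq:sub},
\[
\E\sum_{k<l}\langle g_k,g_l\rangle=\sum_i\E\langle e_i,f-f_i\rangle
\le\sum_i\E\langle e_i,f^{[i]}\rangle=\sum_i\langle\E e_i,m\rangle=\|m\|^2 .
\]
The lower bounds follow from $g_k\ge0$ and Jensen's inequality.
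\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:test}]
Condition \eqref{T1} is necessary because $f\ge g_1=\beta(\cdot,U_1)$, so we assume it. Each $P_k$ has a density, so almost surely every $\|g_k\|$ is finite. Bars will denote objects built from $\bar\beta$. For $l\le\alpha\le r$ and $v$ as in \eqref{T1},
\[
\int_\alpha^r\bar\beta^2(u,v)\,du=\min\Bigl(1,\int_\alpha^r\beta^2(u,v)\,du\Bigr),
\]
and likewise on $(l,\alpha)$. Therefore
\begin{equation}\label{eq:bar}
\min(1,\|g_k\|^2)\le\|\bar g_k\|^2\le2,\qquad \bar g_k=g_k\ \text{ if }\|g_k\|\le1 .
\end{equation}
By Lemma~\ref{l:moments}, conditions \eqref{T2} and \eqref{T3} together are equivalent to $\E\|\bar f\|^2<\infty$.

Suppose that $\E\|\bar f\|^2<\infty$. Then $\sum_k\|\bar g_k\|^2<\infty$ almost surely, so by \eqref{eq:bar} we have $g_k=\bar g_k$ for all large $k$. Thus $f-\bar f$ is a finite sum of square-integrable functions, and $\|f\|<\infty$.

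Conversely, suppose that $\|f\|<\infty$ almost surely. We use a stopping argument of the kind introduced by Hoffmann-J{\o}rgensen \cite{HJ}. Since $\bar f\le f$, there is a $y$ with $\Prob(\|\bar f\|>y)\le1/2$. Let $T:=\inf\{i:\|\bar f_i\|>y\}$. By monotone convergence, $T<\infty$ exactly when $\|\bar f\|>y$. On that event $\|\bar f_T\|\le y+\sqrt2$ by \eqref{eq:bar}. Now \eqref{eq:sub}, applied to $\bar\beta$, gives
\[
\Prob(\|\bar f\|>x+y+\sqrt2)\le\tfrac12\,\Prob(\|\bar f\|>x)\qquad(x\ge0).
\]
So $\|\bar f\|$ has an exponentially decaying tail, and $\E\|\bar f\|^2<\infty$.
\end{proof}

For costs controlled by the distance between the seeds, the integrals are easy to estimate.

\begin{lemma}\label{l:distance}
Suppose that $\beta(u,v)\le b(|u-v|)$ for a Borel function $b$. With $s:=|u-\alpha|$,
\begin{equation}\label{eq:m}
m(u)\le\frac2s\int_0^sb(x)\,dx+2\int_s^1\frac{b(x)}x\,dx .
\end{equation}
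Moreover, for an absolute constant $C$,
\[
\E S\le4\int b(x)\log\frac ex\,dx,\qquad \|m\|\le C\|b\|,\qquad
\E\|f\|^2\le C\int b^2(x)\log\frac ex\,dx .
\]
\end{lemma}

\begin{proof}
With $x=|u-v|$ we have $d(u,v)\ge\max(s,x)$, which gives \eqref{eq:m}. Hardy's inequality and its dual, applied to the two terms of \eqref{eq:m}, give $\|m\|\le C\|b\|$. Each $(s,x)$ comes from at most four pairs $(u,v)$, and $\int_0^1ds/\max(s,x)=\log(e/x)$. This bounds $\E S=\int m$ and shows that $Q\le4\int b^2(x)\log(e/x)\,dx$. Lemma~\ref{l:moments} completes the proof.
\end{proof}

\section{Convergence}\label{S:conv}

We can now state the main theorem. On the event $\{S=\infty\}$ we read $\rho_n$ as $-\infty$.

\begin{theorem}\label{t:main}
For every cost function $\beta$ and every $\alpha\in[0,1]$, the following are equivalent:
\begin{enumerate}
\item[(a)] the sequence $(\sqrt n\,\rho_n)$ is tight;
\item[(b)] $\sigma_\infty<\infty$ almost surely;
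\item[(c)] conditions \eqref{T1}, \eqref{T2}, and \eqref{T3} hold;
\item[(d)] $\sqrt n\,\rho_n$ converges in law to a finite random variable.
\end{enumerate}
When they hold, $\sqrt n\,\rho_n\Lto\sigma_\infty Z$, where $Z$ is standard normal and independent of $\sigma_\infty$.
\end{theorem}

Before turning to the proof we record a concrete consequence.

\begin{corollary}\label{c:distance}
If $\beta(u,v)\le b(|u-v|)$ and
\begin{equation}\label{eq:LlogL}
\int_0^1b^2(x)\log\frac ex\,dx<\infty,
\end{equation}
then \eqref{eq:CLT} holds for every $\alpha$. If $\beta(u,v)=b(|u-v|)$, where $b$ is bounded on $[\delta,1)$ for each $\delta>0$, and \eqref{eq:LlogL} fails, then $(\sqrt n\,\rho_n)$ is tight for no $\alpha$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{l:distance}. For the second, suppose that there is tightness at some $\alpha$. By symmetry we may take $\alpha\le1/2$. Condition \eqref{T1} gives $\|b\|<\infty$. Multiplying $\beta$ by a constant, we may assume $2\|b\|^2\le1$, and then $\bar\beta=\beta$. Restricting \eqref{T2} to $u=\alpha+s$ and $v=u+x$ with $0<s,x<1/4$ gives
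\[
\int_0^{1/4}b^2(x)\log\Bigl(1+\frac1{4x}\Bigr)dx<\infty,
\]
which implies \eqref{eq:LlogL}.
\end{proof}

\begin{remark}
The choice $b(x)=cx^{-\epsilon}$ with $\epsilon<1/2$ recovers \cite[Theorem~5.1]{FM}. For the costs given by $b(x)=x^{-1/2}(\log(e/x))^{-\lambda}$, none of which is $\epsilon$-tame with $\epsilon<1/2$, the limit law holds exactly when $\lambda>1$.
\end{remark}

The proof of Theorem~\ref{t:main} compares $S_n$ with a sum that is iid given $\Pc$.

\begin{lemma}\label{l:coupling}
The seeds can be realized together with iid uniform variables $V_1,V_2,\dots$, independent of $\Pc$, with the following properties. The interval $J^{(i-1)}$ is determined by $\Pc$ and $V_1,\dots,V_{i-1}$; we have $\chi_i=\one(V_i\in J^{(i-1)})$; and $U_i=V_i$ whenever $\chi_i=0$. Consequently
\begin{equation}\label{eq:Delta}
\Delta_n:=S_n-\sum_{i=1}^nf(V_i)=\sum_{i=1}^n\chi_i\bigl[f_{i-1}(U_i)-f(V_i)\bigr].
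\end{equation}
\end{lemma}

\begin{proof}
First generate $P_1,P_2,\dots$, taking $P_k$ uniform on $J_{k-1}$ given its predecessors. Independently generate the $V_i$. Put $\tau_k:=\min\{i>\tau_{k-1}:V_i\in J_{k-1}\}$ and $U_{\tau_k}:=P_k$, and put $U_i:=V_i$ at all other times.

The event $\{\tau_{k-1}<i\le\tau_k\}$, and the values of $U_1,\dots,U_{i-1}$ on it, are determined by $P_1,\dots,P_{k-1}$ and $V_1,\dots,V_{i-1}$. Given these variables, $V_i$ and $P_k$ are independent and uniform on $(0,1)$ and $J_{k-1}$, respectively. On that event $U_i$ equals $P_k$ if $V_i\in J_{k-1}$, and equals $V_i$ otherwise, so $U_i$ is conditionally uniform on $(0,1)$. Hence the $U_i$ are iid uniform, and their pivots are the $P_k$. Equation \eqref{eq:Delta} follows from \eqref{eq:Sn}.
\end{proof}

\begin{proposition}\label{p:suff}
If $\sigma_\infty<\infty$ almost surely, then $\Delta_n/\sqrt n\to0$ in probability, and \eqref{eq:CLT} holds.
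\end{proposition}

\begin{proof}
For each $\delta>0$, almost surely
\[
\sum_{i\ge1}\bigl|\{u:f(u)>\delta\sqrt i\}\bigr|\le\|f\|^2/\delta^2<\infty .
\]
The Borel--Cantelli lemma, applied given $\Pc$, shows that $f(V_i)=o(\sqrt i)$ almost surely. Since $f_{i-1}\le f$, the same series dominates $\sum_i\Prob(f_{i-1}(U_i)>\delta\sqrt i\mid\Fc_{i-1})$. By L\'evy's conditional Borel--Cantelli lemma, $f_{i-1}(U_i)=o(\sqrt i)$ almost surely as well.

Put $X_i:=f_{i-1}(U_i)+f(V_i)$. For every $K$,
\[
\frac{|\Delta_n|}{\sqrt n}\le\frac1{\sqrt n}\sum_{i\le K}X_i
+\Bigl(\sup_{i>K}\frac{X_i}{\sqrt i}\Bigr)\cdot\frac1{\sqrt n}\sum_{i\le n}\chi_i\sqrt i .
\]
The last factor has mean at most $4$ by Lemma~\ref{l:basic}(ii). Letting $n\to\infty$ and then $K\to\infty$ proves the first assertion.

Given $\Pc$, the $f(V_i)$ are iid with mean $S$ and variance $\sigma_\infty^2$. The classical central limit theorem, followed by bounded convergence of the conditional characteristic functions, gives $n^{-1/2}\sum_{i\le n}(f(V_i)-S)\Lto\sigma_\infty Z$.
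\end{proof}

When the variance is infinite, no choice of centering helps.

\begin{proposition}\label{p:nec}
For all real $\Pc$-measurable random variables $c_n$ and all $x>0$,
\[
\Prob\bigl(|S_n-c_n|\le x\sqrt n,\ \sigma_\infty=\infty\bigr)\to0 .
\]
\end{proposition}

\begin{proof}
Let $\Gc$ be generated by $\Pc$ and all the $\tau_k$. By the construction in Lemma~\ref{l:coupling}, given $\Gc$ the seeds $U_i$ with $\chi_i=0$ are independent, and $U_i$ is uniform on the complement of $J^{(i-1)}$. By \eqref{eq:Sn}, $S_n$ is the sum of $f(U_i)$ over these $i\le n$, plus a $\Gc$-measurable term.

Fix $K$, and put $D_K:=(0,1)\setminus J_K$ and
\[
\psi_K(t):=\iint_{D_K^2}\bigl[1-\cos\bigl(t(f(u)-f(v))\bigr)\bigr]\,du\,dv .
\]
If $i>\tau_K$ and $\chi_i=0$, the conditional density of $U_i$ is at least $1$ on $D_K$. The conditional characteristic function of $f(U_i)$ therefore has squared modulus at most $1-\psi_K(t)\le e^{-\psi_K(t)}$. The number of such $i\le n$ is $n-o(n)$ almost surely, by Kronecker's lemma and the finiteness of $\E\sum_i\chi_i/i$.

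Let $\varphi_n$ be the characteristic function of $S_n/\sqrt n$ given $\Gc$. By Fatou's lemma,
\[
\liminf_{n}\bigl(-\log|\varphi_n(t)|^2\bigr)\ge\liminf_n n\psi_K(t/\sqrt n)
\ge\frac{t^2}2\iint_{D_K^2}(f(u)-f(v))^2\,du\,dv .
\]
The right side increases to $t^2\sigma_\infty^2$ as $K\to\infty$. Thus, almost surely on $\{\sigma_\infty=\infty\}$, we have $\varphi_n(t)\to0$ for all $t\ne0$.

Esseen's inequality \cite{Es} states that a random variable $X$ with characteristic function $\varphi$ satisfies
\[
\sup_a\Prob(|X-a|\le x)\le Cx\int_{-1/x}^{1/x}|\varphi(t)|\,dt
\]
for an absolute constant $C$. Apply it given $\Gc$, and use bounded convergence twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:test} says that (b) and (c) are equivalent. Proposition~\ref{p:suff} shows that (b) implies (d) and identifies the limit. Clearly (d) implies (a). Finally, (a) forces $S<\infty$ almost surely, and then Proposition~\ref{p:nec} with $c_n=nS$ gives (b).
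\end{proof}

\section{Convergence of the residual process}\label{S:process}

We now let $\alpha$ vary and consider
\[
G_n(\alpha):=\frac{S_n(\alpha)-nS(\alpha)}{\sqrt n},\qquad 0\le\alpha\le1,
\]
in $D[0,1]$ with the Skorokhod ($J_1$) topology. We work under the assumption
\begin{equation}\label{A}
A:=\sup_\theta I_{p,\theta}<\infty\quad\text{almost surely, for some }p>2.\tag{A}
\end{equation}
It holds for every weakly $\epsilon$-tame cost with $\epsilon<1/2$: take $2<p<1/\epsilon$.

Given the seeds, let $(Z_\theta)$ be a centered Gaussian family with covariances $\langle g_\theta,g_\phi\rangle-I_\theta I_\phi$, and put
\[
G(\alpha):=\sum_{k\ge0}Z_{\theta_k(\alpha)} .
\]
We shall see that the series converges uniformly. This is the limit process of \cite{IN}. Finally, let
\[
M_n:=\max_{i\le n}\sum_{\theta:\,\tau_\theta<i}g_\theta(U_i)
\]
be the largest cost of inserting one of the first $n$ seeds into the search tree.

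\begin{theorem}\label{t:process}
Under \eqref{A}, the following are equivalent:
\begin{enumerate}
\item[(a)] $G_n\Lto G$ in $D[0,1]$;
\item[(b)] $(G_n)$ is tight in $D[0,1]$;
\item[(c)] $M_n/\sqrt n\to0$ in probability.
\end{enumerate}
\end{theorem}

In two broad cases the criterion can be read off from the cost of one comparison.

\begin{corollary}\label{c:process}
\begin{enumerate}
\item[(i)] If $\E\beta(U_1,U_2)^q<\infty$ for some $q>4$, then $G_n\Lto G$ in $D[0,1]$.
\item[(ii)] If $\beta$ is $\epsilon$-tame with $\epsilon<1/2$, then $G_n\Lto G$ in $D[0,1]$ if and only if
\begin{equation}\label{eq:tail}
\Prob(\beta(U_1,U_2)>x)=o(x^{-4})\qquad(x\to\infty).
\end{equation}
If \eqref{eq:tail} fails for such a cost, then $(G_n)$ is not tight.
\end{enumerate}
\end{corollary}

\begin{remark}
Weak $\epsilon$-tameness gives finite moments of all orders below $1/\epsilon$, so part (i) contains the theorem of \cite{IN} on tame costs. Part (ii), applied to $|u-v|^{-1/4}$, shows that their bound $\epsilon<1/4$ cannot be relaxed in terms of tameness alone.

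Part (i) is false for $q=4$. Let $\beta(u,v)=[x\log(e/x)]^{-1/2}$ with $x=\max(u,v)$, so that $\E\beta(U_1,U_2)^4=2$. At $\alpha=0$ we have $\|g_k\|^2\ge1/\log(e/P_k)\sim1/k$. Hence $\sigma_\infty=\infty$, and by Theorem~\ref{t:main} even $(G_n(0))$ is not tight.

Unlike Theorem~\ref{t:main}, Theorem~\ref{t:process} has a standing hypothesis. We do not have a criterion for process convergence that is valid for all cost functions.
\end{remark}

\begin{remark}\label{r:source}
Let a key consist of $D$ zeros, then a one, then fair random bits, where $\Prob(D\ge k)=(k+1)^{-\nu}$. Let the cost be the first index at which two keys differ. The keys beginning with $k$ zeros have total probability $(k+1)^{-\nu}$, so weak $\epsilon$-tameness forces $\epsilon\ge1/\nu$, and \cite{IN} requires $\nu>4$. On the other hand,
\[
\Prob(\beta(U_1,U_2)>k)=(k+1)^{-2\nu}+\sum_{j<k}\Prob(D=j)^2\,2^{j+1-k}=O(k^{-2\nu}).
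\]
So Corollary~\ref{c:process}(i) applies whenever $\nu>2$.

This is sharp. For $\alpha=0$, the profile at a seed $u$ includes the cost of comparing $u$ with the first pivot below it, and that pivot has at least as many leading zeros as $u$. Thus $\|f\|^2\ge\E D^2$, which is infinite for $\nu\le2$.
\end{remark}

We prove Theorem~\ref{t:process} by separating cheap comparisons from expensive ones. Assume \eqref{A} until that proof is complete. By H\"older's inequality, $I_{2,\theta}\le A^{2/p}|J_\theta|^{1-2/p}$. By Lemma~\ref{l:basic}(i), therefore, $w_k:=\max_{|\theta|=k}\|g_\theta\|$ almost surely decays geometrically, and
\begin{equation}\label{eq:zeta}
\zeta_K:=\sum_{k\ge K}(k+1)w_k\to0\quad\text{almost surely.}
\end{equation}
Since $I_\theta\le w_{|\theta|}$, the function $S(\cdot)$ is a uniform limit of right-continuous step functions. In particular $G_n\in D[0,1]$.

Choose $\eta>0$ so small that $\gamma:=p(\frac12-\eta)-1>0$, and set
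\[
t_n:=n^{1/2-\eta},\qquad h_n:=\lceil5\log n\rceil,\qquad\text{so that }\ nt_n^{-p}=n^{-\gamma}.
\]
Devroye \cite{De} proved that the height of the binary search tree of $n$ seeds, divided by $\log n$, tends in probability to $4.311\ldots$. Thus
\begin{equation}\label{eq:height}
\text{whp, }\ \tau_\theta>n\ \text{ for all }\theta\text{ with }|\theta|\ge h_n .
\end{equation}
A comparison among the first $n$ seeds is \emph{expensive} if it costs more than $t_n$. Let $\sqrt n\,Y_n(\alpha)$ be the part of $S_n(\alpha)$ that comes from expensive comparisons.

\begin{lemma}\label{l:expensive}
\begin{enumerate}
\item[(i)] For each fixed infinite path from the root, whp no expensive comparison is made at any of its nodes.
\item[(ii)] There is a constant $N$ such that whp
\[
M_n-h_nt_n\le\sqrt n\,\|Y_n\|_\infty\le NM_n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a<\infty$ and a node $\phi$ at level $h_n$. Let $E_i$ be the event that $g_\theta(U_i)>t_n$ for some strict ancestor $\theta$ of $\phi$ with $\tau_\theta<i$ and $I_{p,\theta}\le a$. Markov's inequality gives $\Prob(E_i\mid\Fc_{i-1})\le ah_nt_n^{-p}$. So the probability that at least $N$ of $E_1,\dots,E_n$ occur is at most
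\[
\binom nN(ah_nt_n^{-p})^N\le(ah_nn^{-\gamma})^N .
\]
By \eqref{eq:height} and \eqref{A}, taking $N=1$ and letting $a\to\infty$ after $n\to\infty$ proves (i).

There are $2^{h_n}\le2n^4$ nodes $\phi$. Taking $N>4/\gamma$, we find in the same way that whp, for all $\alpha$ simultaneously, at most $N$ seeds contribute to $Y_n(\alpha)$. Each contributes at most $M_n$ to $\sqrt n\,Y_n(\alpha)$, which proves the upper bound in (ii).

For the lower bound, let the seed $U_i$ attain $M_n$, and take $\alpha=U_i$. All comparisons made in inserting $U_i$ lie on the path of this $\alpha$. By \eqref{eq:height}, whp the cheap ones cost at most $h_nt_n$ in total.
\end{proof}

Write
\[
G_{K,n}(\alpha):=\frac1{\sqrt n}\sum_{k<K}(S_{n,\theta_k}-nI_{\theta_k})
\]
for the contribution of the first $K$ levels.

\begin{lemma}\label{l:cheap}
For every $\delta>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\Prob\bigl(\|G_n-Y_n-G_{K,n}\|_\infty>\delta\bigr)=0 .
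\]
\end{lemma}

\begin{proof}
Let $S'_{n,\theta}$ and $I'_\theta$ be defined like $S_{n,\theta}$ and $I_\theta$, but with $g_\theta\one(g_\theta\le t_n)$ in place of $g_\theta$. By Lemma~\ref{l:expensive}(i), whp no expensive comparison occurs in the first $K$ levels. In that case
\[
\sqrt n\,(G_n-Y_n-G_{K,n})(\alpha)=\sum_{k\ge K}(S'_{n,\theta_k}-nI_{\theta_k}).
\]
Decompose each term as
\begin{equation}\label{eq:three}
S'_{n,\theta}-nI_\theta=\bigl[S'_{n,\theta}-(n-\tau_\theta)^+I'_\theta\bigr]-(n-\tau_\theta)^+(I_\theta-I'_\theta)-\min(n,\tau_\theta)I_\theta .
\end{equation}
On the event in \eqref{eq:height}, the first two terms on the right vanish when $|\theta|\ge h_n$. We bound the three terms along all paths at once.

\emph{First term.} Bernstein's inequality says that a sum of at most $n$ iid variables in $[0,t]$, each with second moment at most $v$, differs from its mean by more than $\sqrt{2nvx}+tx$ with probability at most $2e^{-x}$. Apply it given $\Fc_{\tau_\theta}$, with $x=|\theta|$, and take a union bound over the nodes. Outside an event of probability at most $\sum_{k\ge K}2^{k+1}e^{-k}$, the first term is at most $\sqrt{2nk}\,w_k+kt_n$ in absolute value at every node of every level $k\ge K$. Its total along a path is then at most $\sqrt{2n}\,\zeta_K+h_n^2t_n$.

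\emph{Second term.} We have $n(I_\theta-I'_\theta)\le nAt_n^{1-p}\le At_n$. The total along a path is at most $Ah_nt_n$.

\emph{Third term.} Let $\theta$ be at level $k\ge1$, with parent $\theta^-$. Given $\Fc_{\tau_{\theta^-}}$, the waiting time $\tau_\theta-\tau_{\theta^-}$ is geometric with parameter $|J_\theta|$. Hence
\[
\Prob\bigl(|J_\theta|(\tau_\theta-\tau_{\theta^-})>k+1\bigr)\le e^{-k}.
\]
By the Borel--Cantelli lemma there is an almost surely finite $\Xi\ge1$ such that $|J_\theta|(\tau_\theta-\tau_{\theta^-})\le\Xi\,(|\theta|+1)$ at all nodes other than the root. Summing over the ancestors of $\theta$, whose intervals are longer, gives $\tau_\theta|J_\theta|\le\Xi\,(k+1)^2$. By the Cauchy--Schwarz inequality,
\[
\min(n,\tau_\theta)I_\theta\le\sqrt{n\tau_\theta|J_\theta|}\;w_k\le\sqrt{n\Xi}\,(k+1)w_k .
\]
The total along a path is at most $\sqrt{n\Xi}\,\zeta_K$.

Since $h_n^2t_n=o(\sqrt n)$, the lemma follows from \eqref{eq:zeta}.
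\end{proof}

\begin{proposition}\label{p:cheap}
The series defining $G$ converges uniformly almost surely, and $G_n-Y_n\Lto G$ in $D[0,1]$.
\end{proposition}

\begin{proof}
For $|\theta|=k$ we have $\Prob(|Z_\theta|>\sqrt{2k}\,w_k)\le2e^{-k}$. These bounds are summable over all nodes. By the Borel--Cantelli lemma and \eqref{eq:zeta}, the partial sums $G_K(\alpha):=\sum_{k<K}Z_{\theta_k}$ converge to $G$ uniformly, almost surely.

Fix $K$, and condition on $\Fc_T$ with $T:=\max_{|\theta|<K}\tau_\theta$. The seeds after time $T$ are iid uniform, and the earlier ones contribute $O(1)$. By the multivariate central limit theorem, the vector $(n^{-1/2}(S_{n,\theta}-nI_\theta))_{|\theta|<K}$ converges in conditional law to $(Z_\theta)_{|\theta|<K}$. The linear map taking this vector to $G_{K,n}$ is determined by $\Fc_T$ and is continuous into $D[0,1]$. So $G_{K,n}\Lto G_K$, first conditionally and then unconditionally. Lemma~\ref{l:cheap} and the converging-together theorem \cite[Theorem~3.2]{Bi} finish the proof.
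\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:process}]
By Lemma~\ref{l:expensive}(ii), condition (c) is equivalent to $\|Y_n\|_\infty\to0$ in probability. So (c) implies (a) by Proposition~\ref{p:cheap}. Also (a) implies (b), since $D[0,1]$ is Polish.

Assume (b). For $y\in D[0,1]$ let
\[
w''(y,r):=\sup\min\bigl(|y(\alpha)-y(\alpha_1)|,\,|y(\alpha)-y(\alpha_2)|\bigr),
\]
where the supremum is over $\alpha_1\le\alpha\le\alpha_2\le\alpha_1+r$. Tightness implies \cite[Sections~12--13]{Bi} that
\begin{equation}\label{eq:w}
\lim_{r\downarrow0}\limsup_{n\to\infty}\Prob(w''(G_n,r)>\delta)=0\qquad(\delta>0).
\end{equation}
Fix $\delta$, $r$, and $K$, and consider the event on which the following all hold:
\begin{itemize}
\item $\ell_K\le r$;
\item $\|G_n-Y_n-G_{K,n}\|_\infty\le\delta$;
\item no expensive comparison occurs on any of the $2^{K+1}$ paths $\phi000\cdots$ and $\phi111\cdots$ with $|\phi|=K$.
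\end{itemize}
By Lemmas~\ref{l:basic}(i), \ref{l:cheap}, and \ref{l:expensive}(i), its probability tends to $1$ as $n\to\infty$ and then $K\to\infty$.

Suppose that on this event $Y_n(\alpha)>3\delta$ for some $\alpha$, and let $\phi=\theta_K(\alpha)$. The function $Y_n$ vanishes at $1$, at $\alpha_1:=L_\phi$, and at every $\alpha_2<R_\phi$ close enough to $R_\phi$. We may thus arrange that $\alpha_1<\alpha<\alpha_2$. Since $G_{K,n}$ is constant on $[L_\phi,R_\phi)$, we get $G_n(\alpha)-G_n(\alpha_j)>\delta$ for $j=1,2$. Hence $w''(G_n,r)>\delta$. It follows that
\[
\limsup_n\Prob(\|Y_n\|_\infty>3\delta)\le\limsup_n\Prob(w''(G_n,r)>\delta).
\]
Letting $r\downarrow0$ and using \eqref{eq:w} gives (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:process}]
Let $B_n:=\max_{j<i\le n}\beta(U_i,U_j)$, so that
\begin{equation}\label{eq:Bn}
\Prob(B_n>x)\le n^2\,\Prob(\beta(U_1,U_2)>x).
\end{equation}

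(i) We may assume $q\le8$. Choose $2<p<q/2$, and put $r:=q/p-2\in(0,2)$. H\"older's inequality gives $I_{p,\theta}^{q/p}\le|J_\theta|^{r+1}I_{q,\theta}$, while $\E[I_{q,\theta}\mid J_\theta]=|J_\theta|^{-1}\iint_{J_\theta^2}\beta^q$. The squares $J_\theta^2$ at a given level are disjoint, so
\[
\E\sum_{|\theta|=k}I_{p,\theta}^{q/p}\le\E\ell_k^r\iint\beta^q\le(2/3)^{kr/2}\iint\beta^q .
\]
Summing over $k$ proves \eqref{A}. By \eqref{eq:height} we have $M_n\le h_nB_n$ whp, and by \eqref{eq:Bn} the sequence $(B_n/n^{2/q})$ is tight. Since $2/q<1/2$, condition (c) of Theorem~\ref{t:process} holds.

(ii) Assumption \eqref{A} holds with $2<p<1/\epsilon$. The two seeds in an expensive comparison are within distance $(c/t_n)^{1/\epsilon}=O(n^{-1-\gamma})$ of each other. Fix an integer $N'>1/\gamma$. The probability that one of the first $n$ seeds has $N'$ others that close to it is $O(n^{1-\gamma N'})=o(1)$. Thus whp $M_n\le h_nt_n+N'B_n$. If \eqref{eq:tail} holds, then \eqref{eq:Bn} gives $B_n/\sqrt n\to0$ in probability, and (c) follows.

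If \eqref{eq:tail} fails, then $\mu_n:=\binom n2\Prob(\beta(U_1,U_2)>\sqrt n)$ is bounded away from $0$ along a subsequence. Let $X$ count the pairs $j<i\le n$ such that $\beta(U_i,U_j)>\sqrt n$ and none of the first $n$ seeds lies strictly between $U_i$ and $U_j$. The seeds of such a pair are within distance $r_n:=(c/\sqrt n)^{1/\epsilon}=o(1/n)$. Distinguishing identical, overlapping, and disjoint pairs in the second moment, we obtain
\[
\E X\ge(1-r_n)^n\mu_n,\qquad \E X^2\le\mu_n+4nr_n\mu_n+\mu_n^2 .
\]
Hence $\Prob(X>0)\ge(\E X)^2/\E X^2\ge(1-o(1))\mu_n/(1+\mu_n)$ along the subsequence. For a pair counted by $X$, the seed $U_i$ is compared with $U_j$ on insertion, because no pivot separates them. So $X>0$ implies $M_n>\sqrt n$, and (c) fails.
\end{proof}

\section{Convergence beyond the square-root scale}\label{S:heavy}

In this section $\alpha$ is fixed again, and $\beta(u,v)=|u-v|^{-\epsilon}$ with $1/2\le\epsilon<1$. By Lemma~\ref{l:distance}, $S$ is finite almost surely. By Corollary~\ref{c:distance}, $(\sqrt n\,\rho_n)$ is not tight. At the correct scale the limit is no longer a mixture.

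\begin{theorem}\label{t:heavy}
Recall that $\kappa=2$ for $0<\alpha<1$ and $\kappa=1$ otherwise.
\begin{enumerate}
\item[(i)] If $\epsilon=1/2$, then
\[
\frac{S_n-nS}{\sqrt{\kappa n}\,\log n}\Lto Z,
\]
where $Z$ is standard normal.
\item[(ii)] If $1/2<\epsilon<1$, then
\[
\frac{S_n-nS}{(2\kappa n\log n)^\epsilon}\Lto\Lambda,
\]
where $\Lambda$ has the centered stable law of index $1/\epsilon$ given by
\[
\log\E e^{it\Lambda}=\int_0^\infty(e^{itx}-1-itx)\,\epsilon^{-1}x^{-1-1/\epsilon}\,dx .
\]
\end{enumerate}
\end{theorem}

We first show that the coupling error in \eqref{eq:Delta} is negligible at both scales.

\begin{lemma}\label{l:Delta}
$\E|\Delta_n|=O(n^\epsilon)$.
\end{lemma}

\begin{proof}
The seed $U_i$ is independent of $(f_{i-1},J^{(i-1)})$, and $V_i$ is independent of $(f,J^{(i-1)})$. Since $f_{i-1}\le f$, equation \eqref{eq:Delta} gives
\[
\E|\Delta_n|\le2\int\sum_{i\le n}\E\bigl[f(u)\one(u\in J^{(i-1)})\bigr]\,du .
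\]
Put $s=|u-\alpha|$. By \eqref{eq:sub} we have $f\le\sum_{j<i}e_j+f^{[i-1]}$. The event $\{u\in J^{(i-1)}\}$ says that $U_1,\dots,U_{i-1}$ avoid an interval of length $s$. The integrand is therefore at most
\[
\sum_{j<i\le n}\E e_j(u)\,(1-s)^{i-1-j}+\sum_{i\le n}m(u)(1-s)^{i-1}\le2m(u)\min(n,1/s).
\]
By \eqref{eq:m}, $m(u)=O(s^{-\epsilon})$. Integrating gives the result.
\end{proof}

For a cost $\beta'\le\beta$ with profile $f'$, put
\[
T_n(\beta'):=\sum_{i\le n}\Bigl(f'(V_i)-\int f'\Bigr).
\]
This is additive in $\beta'$, and $S_n-nS=T_n(\beta)+\Delta_n$. Conditioning on $\Pc$ gives $\E|T_n(\beta')|\le2n\,\E\int f'$ and $\E T_n(\beta')^2\le n\,\E\|f'\|^2$. Let
\[
\beta_{r,r'}(u,v):=\beta(u,v)\one(r<|u-v|\le r').
\]
By Lemma~\ref{l:distance},
\begin{align}
\E|T_n(\beta_{0,r})|&\le8n\int_0^rx^{-\epsilon}\log\frac ex\,dx,\label{eq:T1}\\
\E T_n(\beta_{r,r'})^2&\le Cn\int_r^{r'}x^{-2\epsilon}\log\frac ex\,dx.\label{eq:T2}
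\end{align}

\begin{proof}[Proof of Theorem~\ref{t:heavy}(i)]
Let $r_0:=1/(n\log n)$ and $r:=(\log n)^2/n$. By \eqref{eq:T1} and \eqref{eq:T2},
\[
\E|T_n(\beta_{0,r_0})|=O(\sqrt{n\log n}),\qquad \E T_n(\beta_{r_0,r})^2=O(n\log n\log\log n).
\]
Both terms are negligible, so it suffices to treat $\beta':=\beta_{r,1}$. Its profile is $f'=\sum_kg'_k$, where
\[
\|g'_k\|^2=\log^+\frac{P_k-L_{k-1}}r+\log^+\frac{R_{k-1}-P_k}r .
\]
Each of the three distances $P_k-L_{k-1}$, $R_{k-1}-P_k$, and $|P_k-\alpha|$ is at most $|J_{k-1}|$. Each is smaller than $k^{-2}|J_{k-1}|$ with probability at most $2k^{-2}$. So almost surely their logarithms differ by $O(\log(k+1))$.

By Lemma~\ref{l:basic}(i), almost surely only the first $O(\log n)$ indices have $|J_{k-1}|>r$. For the other indices $g'_k=0$ and $|P_k-\alpha|\le r$. Using Lemma~\ref{l:basic}(iii), we get almost surely
\begin{align*}
\sum_k\|g'_k\|^2&=2\sum_k\log^+\frac{|P_k-\alpha|}r+O(\log n\log\log n)\\
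&=2\int_r^1\Gamma(s)\frac{ds}s+O(\log n\log\log n)\sim\kappa(\log n)^2 .
\end{align*}
By Lemmas~\ref{l:moments} and~\ref{l:distance}, the cross terms in $\|f'\|^2$ have expectation $O(\int_r^1dx/x)=O(\log n)$. Also $\int f'\le S$. So the variance $s_n^2$ of $f'(V_1)$ given $\Pc$ satisfies $s_n^2/(\log n)^2\to\kappa$ in probability.

Finally, $\|f'\|_\infty=O(r^{-1/2}\log n)=O(\sqrt n)$ almost surely. By the Berry--Esseen theorem, the law of $T_n(\beta')/(s_n\sqrt n)$ given $\Pc$ is within Kolmogorov distance $O(\|f'\|_\infty/(s_n\sqrt n))$ of the standard normal law. This bound tends to $0$ in probability, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:heavy}(ii)]
By \eqref{eq:T2}, $\E T_n(\beta_{1/n,1})^2=O(n^{2\epsilon}\log n)$. This term is negligible because $\epsilon>1/2$.

Put $r:=(\log n)/n$. Split $\beta_{0,1/n}=\beta'+\beta''$, where $\beta'$ is the part with $|v-\alpha|\le r$. Since $d(u,v)\ge\max(|u-v|,|v-\alpha|)$, Lemma~\ref{l:moments} gives
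\[
\E|T_n(\beta')|\le8n\int_0^{1/n}x^{-\epsilon}\log\frac{er}x\,dx=O(n^\epsilon\log\log n).
\]
This term is negligible too.

It remains to treat $\beta''$. Use the notation of Lemma~\ref{l:basic}(iii) on one side of $\alpha$. The probability that some $j\ge0$ has $\xi_j>r$ and $\xi_j-\xi_{j+1}\le2/n$ is at most
\[
\E\sum_{j\ge0}\one(\xi_j>r)\frac2{n\xi_j}\le\frac2{n\xi_0}+\int_r^1\frac{2\,ds}{ns^2}\to0 .
\]
So whp the intervals $[P_k-1/n,P_k+1/n]$ with $|P_k-\alpha|>r$ are disjoint, and each lies inside its own $J_{k-1}$. On this $\Pc$-measurable event, the profile of $\beta''$ consists of $\Gamma(r)$ disjoint translates of the function $|x|^{-\epsilon}\one(0<|x|\le1/n)$. Given $\Pc$, the variable $n^{-\epsilon}T_n(\beta'')$ then has the law of
\[
\sum_{j=1}^{B}W_j^{-\epsilon}-\frac{2\Gamma(r)}{1-\epsilon}
=\sum_{j=1}^{B}\Bigl(W_j^{-\epsilon}-\frac1{1-\epsilon}\Bigr)+\frac{B-2\Gamma(r)}{1-\epsilon}.
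\]
Here $B$ is binomial with parameters $n$ and $2\Gamma(r)/n$, and the $W_j$ are iid uniform and independent of $B$.

By Lemma~\ref{l:basic}(iii), $\Gamma(r)\sim\kappa\log n$. Hence $B/\log n\to2\kappa$ in probability. The last term above is of order $\sqrt{\log n}=o((\log n)^\epsilon)$ in probability. Since $\Prob(W_1^{-\epsilon}>x)=x^{-1/\epsilon}$ for $x\ge1$, the classical stable limit theorem \cite[Section~XVII.5]{Fe} gives
\[
l^{-\epsilon}\sum_{j\le l}\Bigl(W_j^{-\epsilon}-\frac1{1-\epsilon}\Bigr)\Lto\Lambda\qquad(l\to\infty).
\]
Substituting the independent index $l=B$ completes the proof.
\end{proof}

\end{document}
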